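\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
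\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Fiber Floer cohomology is an invariant of the knot conormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K\subset S^n$ be a codimension 2 sphere, where $n\geq 4$. We prove that the Legendrian isotopy class of the unit conormal $\varLambda_K$, with no auxiliary fiber, determines the partially wrapped Floer cochains of a cotangent fiber, and hence the chains of based loops on the knot complement. It also determines the meridian and the whole Alexander invariant. As an application, the conormal distinguishes the unknot from every other knot, smoothly for all $n\geq 5$ and topologically for $n=4$. For odd $n$ it moreover determines the cobordism class of $K$ up to reversal, and it determines $K$ up to isotopy if $K$ is simple and has square-free Alexander polynomial or determinant one.
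\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Legendrian conormal of a codimension 2 knot in a sphere. We show that the Floer cohomology of a cotangent fiber stopped at this Legendrian depends only on its Legendrian isotopy class. We then deduce that the conormal recognizes the unknot, as well as a large class of non-trivial knots.

Throughout, $n\geq 4$ and $S=S^n$ is the oriented round sphere. A \emph{knot} is a smooth submanifold $K\subset S$ diffeomorphic to $S^{n-2}$. We write $M_K$ for its complement and $\varLambda_K\subset ST^\ast S$ for its unit conormal. Once a meridian is oriented, the homology of the infinite cyclic cover $\widetilde M_K$ is a $\Z[t^{\pm1}]$-module, called the Alexander invariant. Let $F$ be the cotangent fiber at $x\in M_K$ and let $\varLambda_x$ be its Legendrian boundary. Asplund \cite[Theorem 1.1]{Asp} constructed a quasi-isomorphism of $A_\infty$-algebras
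\begin{equation}\label{eq:asplund}
CW^\ast_{\varLambda_K}(F,F)\simeq C_{-\ast}(\varOmega_xM_K)
\end{equation}
from the partially wrapped Floer cochains of $F$ to the integral chains of based loops.

The left hand side of \eqref{eq:asplund} is attached to the stop \emph{together with} the fiber. An isotopy of the stop alone may sweep across the boundary of every fiber, and then the algebra can change. For instance, the geodesic flow for time $\pi/2$ carries the conormal of a great $(n-2)$-sphere to that of a great circle, and the two complements are homotopy equivalent to $S^1$ and $S^{n-2}$. Our main result says that no such change occurs between two knots.

\begin{thm}[Theorem \ref{thm:invariance}]\label{thm:A}
Let $K,K'\subset S^n$ be knots, $n\geq4$, such that $\varLambda_K$ and $\varLambda_{K'}$ are Legendrian isotopic. Then their meridians can be oriented so that the following hold.
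\begin{enumerate}
\item The $A_\infty$-algebras $CW^\ast_{\varLambda_K}(F,F)$ and $CW^\ast_{\varLambda_{K'}}(F,F)$ are quasi-isomorphic, and the induced isomorphism $\Z[\pi_1(M_K)]\cong\Z[\pi_1(M_{K'})]$ in degree $0$ takes meridian to meridian.
\item $H_\ast(\widetilde M_K)\cong H_\ast(\widetilde M_{K'})$ as graded $\Z[t^{\pm1}]$-modules.
\end{enumerate}
\end{thm}

Nothing is assumed about the knot groups or about the isotopy. The proof uses sheaves. By Guillermou--Kashiwara--Schapira \cite{GKS}, the isotopy gives an equivalence between the derived categories of sheaves constructible along $K'$ and along $K$. This equivalence shifts microstalks by an integer $s$, and the geodesic flow for time $\pi$ has $s=n-1$. We show that $s$ is always a multiple of $n-1$, and that when $s=0$ the constant sheaf on $K'$ goes to the constant sheaf on $K$. A failure of either statement would produce a finite dimensional representation of the knot group with very special cohomology. For even $n$ an Euler characteristic excludes it. For odd $n$ we test the equivalence on other local systems, including ones of infinite rank, and obtain a contradiction by taking traces.

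\subsection{Applications}
Let $\varLambda_{\mathrm{unknot}}$ be the conormal of a great $(n-2)$-sphere. For $n=5$ and $n\geq7$, Asplund \cite[Theorem 1.2]{Asp} found a knot $K$ with group $\Z$ such that the links $\varLambda_K\cup\varLambda_x$ and $\varLambda_{\mathrm{unknot}}\cup\varLambda_x$ are not Legendrian isotopic. We extend this to all knots and all dimensions $n\geq5$, and we remove the component $\varLambda_x$.

\begin{thm}[Theorem \ref{thm:unknot}]\label{thm:B}
Let $K\subset S^n$ be a knot. If $n\geq5$, then $\varLambda_K$ is Legendrian isotopic to $\varLambda_{\mathrm{unknot}}$ if and only if $K$ is smoothly unknotted. If $n=4$ and $\varLambda_K$ is Legendrian isotopic to $\varLambda_{\mathrm{unknot}}$, then $K$ is topologically unknotted.
\end{thm}

In odd dimensions we also recover the Blanchfield pairing after an extension of scalars. Recall that a knot $K\subset S^{2m+1}$ is \emph{simple} if $\pi_i(M_K)\cong\pi_i(S^1)$ for $i<m$. Let $\Delta_K$ be the Alexander polynomial in degree $m$.

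\begin{thm}[Theorem \ref{thm:odd}]\label{thm:C}
Let $n=2m+1\geq5$, and let $K,K'\subset S^n$ be knots with Legendrian isotopic conormals.
\begin{enumerate}
\item With suitable orientations, $K$ and $K'$ are cobordant knots.
\item If $K$ is simple, and either $\Delta_K$ is square-free or $\Delta_K(-1)=\pm1$, then $K'$ is smoothly isotopic to $K$.
\end{enumerate}
\end{thm}

No mirror image is needed in Theorem \ref{thm:C}. For even $n$, in contrast, a knot and its mirror image always have Legendrian isotopic conormals, by Lemma \ref{lma:geodesic}. We make no claim about smooth isotopy when $n=4$, or about the isotopy type of the remaining simple knots.

\subsection{Relation to other results}
The quasi-isomorphism \eqref{eq:asplund} also follows from the work of Ganatra--Pardon--Shende \cite{GPS}. The closest earlier invariance result is due to Shende \cite[Theorem 7]{She}. He proved that the conormal of a compact submanifold of a \emph{non-compact} manifold determines the group ring of the complement, and he remarked that the argument extends to chains of based loops. Combined with the classical unknotting theorems, that remark gives the analogue of Theorem \ref{thm:B} in $\R^n$. His argument, like that of Ekholm--Ng--Shende \cite{ENS}, uses a fiber which the isotopy never meets, and he points out that it does not apply in $S^3$ for this reason. Theorem \ref{thm:rigidity} below takes the place of that fiber in $S^n$ for $n\geq4$. Once it is proved, Section \ref{sub:complement} follows Shende's method. Conormals of codimension at least $4$ in $\R^n$ have been distinguished by Okamoto \cite{Oka} using Legendrian contact homology.

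For classical knots, perverse sheaves were related to knot contact homology by Berest--Eshmatov--Yeung \cite{BEY}, and Gao \cite{Gao} described the sheaves of microlocal rank one in terms of representations of the knot group. The representations that we exclude are higher dimensional analogues of those.

\subsection{Organization of the paper}
Section \ref{sec:sheaves} collects facts about sheaves constructible along a knot. Section \ref{sec:gks} recalls the quantization of contact isotopies and defines the shift. In Section \ref{sec:main} we prove Theorem \ref{thm:A}, and in Section \ref{sec:applications} we prove Theorems \ref{thm:B} and \ref{thm:C}. Appendix \ref{sec:appendix} contains the microsupport estimate needed for the Blanchfield pairing.

\section{Sheaves constructible along a knot}\label{sec:sheaves}
In this section we fix notation and give a criterion for a complex to be perverse.

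The coefficient ring $k$ is $\Z$, $\Q$, $\mathbb F_p$ or a Laurent polynomial ring over $\Z$. All sheaf operations are derived. Stalks are \emph{not} assumed to be finitely generated. A local system is a locally constant sheaf in degree $0$. For a module $W$ and a locally closed set $Y$, we write $W_Y$ for the constant sheaf on $Y$ extended by zero.

Let $i\co K\to S$ and $j\co M_K\to S$ be the inclusions. We use the same letters for every knot. The complement $M_K$ has the homology of a circle, and its fundamental group is generated by finitely many conjugates of a meridian. For a unit $c\in k$, let $\cL_c$ be the rank one local system on $M_K$ on which the oriented meridian acts by $c$.

\begin{lma}\label{lma:sign}
For $k=\Q$ and $a\geq2$ we have $H_a(M_K;\cL_{\pm1})=H^a(M_K;\cL_{\pm1})=0$.
\end{lma}
\begin{proof}
Over $\Z$, the twisted homology is computed by a finite complex of finitely generated free groups. Its reduction modulo $2$ has the homology of a circle, and rational Betti numbers are bounded above by Betti numbers modulo $2$.
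\end{proof}

\subsection{Stalks and microstalks}
Let $\cC_K$ be the derived category of bounded complexes on $S$ whose cohomology sheaves are locally constant on $K$ and on $M_K$, regarded as a full subcategory of $D^b(S;k)$. Equivalently, the microsupport lies in the union of the zero section and the cone over $\varLambda_K$ \cite[Proposition 8.4.1]{KS}.

Fix $y\in K$ and a nearby point $x\in M_K$. For $\cF\in\cC_K$ put $\psi\cF=\cF_x$, and let $\mu\cF$ be the cone of the restriction map $\cF_y\to\cF_x$. Up to a fixed shift, $\mu\cF$ is the microstalk of $\cF$ along $\varLambda_K$. There are exact triangles
\begin{equation}\label{eq:triangles}
(i^\ast\cF)_y\longrightarrow\psi\cF\longrightarrow\mu\cF\, ,\qquad
(i^!\cF)_y[1]\longrightarrow\mu\cF\longrightarrow\psi\cF\, .
\end{equation}
To see the second one, take a ray from $y$ in a normal disk. The sections supported on the closed ray are $\mu\cF[-1]$, and those supported on the open ray are $\psi\cF[-1]$. Moving $x$ around $K$ gives an action of the meridian on the long exact sequence of the first triangle, which is trivial on $H^\ast(\cF_y)$.

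We will use the three objects
\[
\cO=k_S\, ,\qquad \cJ_K=j_\ast k_{M_K}\, ,\qquad \cD_K=k_K[-1]\, ,
\]
which form an exact triangle $\cO\to\cJ_K\to\cD_K$. We have $\mu\cO=0$ and $\mu\cJ_K=\mu\cD_K=k$. By adjunction,
\begin{equation}\label{eq:ext}
\Ext^\ast(\cJ_K,\cJ_K)=\Ext^\ast(\cO,\cJ_K)=H^\ast(S^1)\, ,\qquad
\Ext^\ast(\cD_K,\cF)=H^\ast(K;i^!\cF[1])\, .
\end{equation}
The last identification respects the action of $\Ext^\ast(\cD_K,\cD_K)=H^\ast(K)$.

\subsection{Perverse sheaves}
The perverse t-structure on $\cC_K$ is defined by gluing \cite[Th\'eor\`eme 1.4.10]{BBD}. We normalize it so that $\cF$ is in perverse degrees $\leq0$ if $j^\ast\cF$ is in degrees $\leq0$ and $i^\ast\cF$ is in degrees $\leq1$. It is in perverse degrees $\geq0$ if $j^\ast\cF$ is in degrees $\geq0$ and $i^!\cF$ is in degrees $\geq1$. By \eqref{eq:triangles}, these conditions say that $\psi\cF$ and $\mu\cF$ are both in degrees $\leq0$, respectively $\geq0$. Thus $\psi$ and $\mu$ are t-exact, and $\cF$ is perverse exactly when $\psi\cF$ and $\mu\cF$ are concentrated in degree $0$.

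The objects $\cO$ and $\cD_K$ are perverse, and so are $j_!L$ and $j_\ast L$ for every local system $L$. A perverse sheaf $\cP$ with $\mu\cP=0$ is locally constant, hence of the form $W_S$. One with $\psi\cP=0$ is of the form $W_K[-1]$, because $K$ is simply connected. The cohomology sheaves of any perverse $\cP$ lie in degrees $0$ and $1$, and $\cH^1\cP$ is supported on $K$. Therefore
\begin{equation}\label{eq:range}
H^a(S;\cP)=0\quad\text{unless }0\leq a\leq n\, .
\end{equation}

\begin{lma}\label{lma:amplitude}
Let $\cF\in\cC_K$ and $c\geq0$. Suppose that $\mu\cF$ is concentrated in degree $0$ and that $H^a(S;\cF)=0$ unless $-c\leq a\leq n$. Then the perverse cohomology $\pH^a\cF$ is constant for $a\neq0$, and it vanishes unless $-c\leq a\leq0$.
\end{lma}
\begin{proof}
The first claim follows from the t-exactness of $\mu$. Let $a$ and $b$ be the lowest and highest degrees of non-zero perverse cohomology. If $a<0$, then \eqref{eq:range} gives $H^a(S;\cF)=H^0(S;\pH^a\cF)\neq0$, so $a\geq-c$. If $b>0$, it gives $H^{n+b}(S;\cF)=H^n(S;\pH^b\cF)\neq0$, contrary to the hypothesis.
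\end{proof}

\begin{lma}\label{lma:finite}
Let $k=\Q$ and let $\cP$ be perverse. If $\mu\cP$ and $H^0(S;\cP)$ are finite dimensional, then so is $\psi\cP$. If in addition $n$ is even, then
\[
\chi(S;\cP)=2(\dim\psi\cP-\dim\mu\cP)\, .
\]
\end{lma}
\begin{proof}
The space $V=\psi\cP$ is a representation of $\pi=\pi_1(M_K)$. The subspace $V_0=(\cH^0\cP)_y$ is the kernel of $V\to\mu\cP$. It has finite codimension and is fixed pointwise by the meridian. Finitely many conjugates of the meridian generate $\pi$, so the invariants $V^\pi$ have finite codimension. Hence $H^0(S;\cP)=V^\pi\cap V_0$ has finite codimension in $V$, which proves the first claim. The second follows by adding the contributions of the two strata, since $\chi_c(M_K)=0$ and $\chi(K)=2$.
\end{proof}

\section{Quantization of Legendrian isotopies}\label{sec:gks}
The purpose of this section is to state the results from microlocal sheaf theory that we use.

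A Legendrian isotopy extends to a contact isotopy $(g_u)_{u\in I}$ of $ST^\ast S$ with $g_0=\id$, where $I$ is a small open neighborhood of $[0,1]$. We regard $g_u$ as a homogeneous Hamiltonian isotopy of the complement $\dot T^\ast S$ of the zero section. Its Hamiltonian $h_u(y,\eta)$ is homogeneous of degree $1$ in $\eta$, and we set $h_u(y,0)=0$. Write $g=g_1$, and write $\dot{SS}$ for the microsupport outside the zero section.

\begin{thm}[Guillermou--Kashiwara--Schapira, Kashiwara--Schapira]\label{thm:gks}
There is an autoequivalence $\varPhi$ of $D^b(S;k)$ with the following properties.
\begin{enumerate}[\upshape(Q1)]
\item It is the convolution with a bounded kernel on $S\times S$ which is defined over $\Z$ and has a bounded inverse. Moreover $\dot{SS}(\varPhi\cF)=g(\dot{SS}(\cF))$.
\item For every $\cF$ there is $\widehat\cF\in D^b(S\times I;k)$ which restricts to $\cF$ at $u=0$ and to $\varPhi\cF$ at $u=1$, and such that
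\[
\dot{SS}(\widehat\cF)\subset\bigl\{(y,u;\eta,-h_u(y,\eta)) \bigm| (y,\eta)\in g_u(\dot{SS}(\cF))\bigr\}\, .
\]
\item On $\dot T^\ast S$ there is a natural isomorphism $\mu hom(\varPhi\cF_1,\varPhi\cF_2)\cong g_\ast\mu hom(\cF_1,\cF_2)$.
\item Let $\varLambda$ be a smooth Legendrian and $p\in\varLambda$. If $\dot{SS}(\cF)$ lies in the cone over $\varLambda$, then the microstalk of $\varPhi\cF$ at $g(p)$ is isomorphic to that of $\cF$ at $p$, up to a shift independent of $\cF$ and $k$.
\end{enumerate}
\end{thm}

Properties (Q1) and (Q2) are in \cite[Section 3]{GKS}, see in particular Theorem 3.7 there. The kernel is simple along the graph of $g$, so that (Q3) and (Q4) are \cite[Theorems 7.2.1 and 7.5.11]{KS}.

We call $\varPhi$ a \emph{GKS equivalence over $g$}. By the uniqueness of the kernel in \cite{GKS}, compositions and inverses of GKS equivalences are again GKS equivalences. By (Q1), $\varPhi$ commutes with change of coefficients and with tensoring by a module. It also extends to a quasi-equivalence of the unbounded dg derived category, of finite cohomological amplitude. By (Q2) the sheaf $\widehat\cO$ is constant, so
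\begin{equation}\label{eq:sections}
\varPhi\cO\cong\cO\, ,\qquad H^\ast(S;\varPhi\cF)\cong H^\ast(S;\cF)\, .
\end{equation}

Suppose now that $g(\varLambda_{K'})=\varLambda_K$ for two knots. Then $\varPhi$ restricts to an equivalence $\cC_{K'}\to\cC_K$. By (Q4) there is an integer $s$ such that
\[
\mu(\varPhi\cF)\cong\mu\cF[s]\quad\text{for all }k\text{ and all }\cF\in\cC_{K'}\, .
\]
We call $s$ the \emph{shift} of $\varPhi$. It is additive under composition.

\begin{lma}\label{lma:geodesic}
The geodesic flow for time $\pi$ carries $\varLambda_K$ to the conormal of the antipodal knot $-K$. For one of the two directions of the flow, its GKS equivalence has shift $n-1$.
\end{lma}
\begin{proof}
The time $\pi$ map is the lift of the antipodal map $\iota$. In the appropriate direction its kernel is $\Z_{\{(y,y')\mid y'\neq-y\}}[n]$, see \cite[Example 3.11]{GKS} or \cite[Section 3]{Ara}. Hence there is an exact triangle $\varPhi\cF\to R\Gamma(S;\cF)_S[n]\to\iota_\ast\cF[n]$. The middle term has zero microstalk.
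\end{proof}

The knot $-K$ is isotopic to $K$ if $n$ is odd, and it is a mirror image of $K$ if $n$ is even.

\section{The equivalence preserves the knot and its complement}\label{sec:main}
The goal of this section is to prove Theorem \ref{thm:A}. Most of the work goes into the following statement.

\begin{thm}\label{thm:rigidity}
Let $\varPhi$ be a GKS equivalence over $g$, where $g(\varLambda_{K'})=\varLambda_K$. Then the shift of $\varPhi$ is divisible by $n-1$. If the shift is zero, then $\varPhi(\Z_{K'})\cong\Z_K$.
\end{thm}

By Lemma \ref{lma:geodesic} we may change $s$ by any multiple of $n-1$, at the cost of replacing $K$ by $\pm K$. Passing to $\varPhi^{-1}$ changes the sign of $s$. We may therefore assume that
\begin{equation}\label{eq:window}
0\leq s\leq\tfrac{n-1}2\, ,
\end{equation}
and we must show that $s=0$ and $\varPhi(\Z_{K'})\cong\Z_K$. Until Section \ref{sub:integers} we take $k=\Q$.

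\subsection{Two sheaves of microlocal rank one}
Put $\varTheta=\varPhi[-s]$. This equivalence preserves $\mu$, and by \eqref{eq:sections} it satisfies
\begin{equation}\label{eq:theta}
\varTheta\cO\cong\cO[-s]\, ,\qquad H^a(S;\varTheta\cF)\cong H^{a-s}(S;\cF)\, .
\end{equation}
Let $\cE=\varTheta\cJ_{K'}$ and $\cG=\varTheta\cD_{K'}$. Then $\mu\cE=\mu\cG=\Q$, and there is an exact triangle
\begin{equation}\label{eq:EG}
\cO[-s]\xrightarrow{\ \alpha\ }\cE\longrightarrow\cG\, .
\end{equation}
The cohomology $H^\ast(S;\cE)$ has one generator in each of the degrees $s$ and $s+1$. The cohomology $H^\ast(S;\cG)$ has one in each of the degrees $s+1$ and $s+n-1$.

\begin{lma}\label{lma:G}
If $s\leq1$, then $\cG$ is perverse and $j^\ast\cG$ is a local system of finite rank. If moreover $j^\ast\cG=0$, then $s=0$.
\end{lma}
\begin{proof}
The first claim follows from Lemmas \ref{lma:amplitude} and \ref{lma:finite}. If $j^\ast\cG=0$, then $\cG\cong\cD_K$, whose cohomology starts in degree $1$.
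\end{proof}

\begin{lma}\label{lma:E}
If $s\geq1$, then $\cE$ is perverse and $\rho=j^\ast\cE$ is a local system of finite rank $r\geq2$. Furthermore $\End(\rho)=\Q$ and $i^\ast\cE\cong\Q_K^{r-1}$.
\end{lma}
\begin{proof}
Since $1\leq s\leq n-2$, Lemmas \ref{lma:amplitude} and \ref{lma:finite} show that $\cE$ is perverse and that $r$ is finite. We have $\Hom(\cO,\cE)=H^0(S;\cE)=0$, and Poincar\'e--Verdier duality gives $\Hom(\cE,\cO)=H^n(S;\cE)^\ast=0$. In a short exact sequence of perverse sheaves with middle term $\cE$, one of the outer terms has zero microstalk. That term is constant, and therefore zero. So $\cE$ is a simple object.

The cohomology of $\cD_K$ lies in the non-consecutive degrees $1$ and $n-1$, so $\cE\not\cong\cD_K$. Thus $r\geq1$ and $\cE$ is the intermediate extension of $\rho$ \cite[1.4.24--1.4.26]{BBD}. It follows that $\End(\rho)=\End(\cE)=\Q$ and that $i^\ast\cE$ is concentrated in degree $0$. By \eqref{eq:triangles}, $i^\ast\cE$ has rank $r-1$.

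Suppose that $r=1$. Then $\cE=j_!\rho$, and $\psi\cE\to\mu\cE$ is an isomorphism commuting with the meridian. Now $\cE$ is obtained by extension of scalars from a complex over $\Z$ with microstalk $\Z$. Hence the meridian acts by $\pm1$, and $\rho=\cL_{\pm1}$. By Poincar\'e duality and Lemma \ref{lma:sign} we get $H^s(S;\cE)=H_{n-s}(M_K;\cL_{\pm1})=0$, a contradiction.
\end{proof}

\begin{prp}\label{prp:even}
If $n$ is even, then $s=0$ and $j^\ast\cG=0$.
\end{prp}
\begin{proof}
We use Lemma \ref{lma:finite}. If $s\geq1$, then $0=\chi(S;\cE)=2(r-1)$, contradicting Lemma \ref{lma:E}. So $s=0$, and then $-2=\chi(S;\cG)=2(\dim\psi\cG-1)$.
\end{proof}

\subsection{Morphisms out of \texorpdfstring{$\cG$}{G}}
In this subsection and the next we assume $n\geq5$. Then \eqref{eq:window} gives $s\leq n-3$. Put
\[
d=n-1-s\geq2\, .
\]
By \eqref{eq:ext}, the spaces $\Ext^{n-2}(\cD_{K'},\cD_{K'})$ and $\Ext^{n-1}(\cD_{K'},\cO)$ are both equal to $H^{n-2}(K')$. Choose generators $\gamma'$ and $\beta'$. Applying $\varTheta$ gives morphisms
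\[
\gamma\co\cG\longrightarrow\cG[n-2]\, ,\qquad\tilde\beta\co\cG\longrightarrow\cO[d]\, .
\]

\begin{lma}\label{lma:test}
Let $\cP\in\cC_K$ be a perverse sheaf of any rank.
\begin{enumerate}
\item If $s\leq1$, then composition with $\gamma$ is an isomorphism $\Hom(\cG,\cP)\to\Ext^{n-2}(\cG,\cP)$.
\item If $s\geq2$, then every morphism $\cG\to\cP[d]$ factors through $\tilde\beta$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\cP'=\varTheta^{-1}\cP$, so that $\Ext^\ast(\cG,\cP)=\Ext^\ast(\cD_{K'},\cP')$. The microstalk of $\cP'$ lies in degree $0$. By \eqref{eq:range} and \eqref{eq:theta}, $H^\ast(S;\cP')$ lies in degrees $[-s,n-s]$. By Lemma \ref{lma:amplitude}, $\cP'$ lies in perverse degrees $[-s,0]$.

(1) By \eqref{eq:triangles}, the complex $N=i^!\cP'[1]$ on $K'$ has cohomology sheaves only in degrees $0$ and $1$, and they are constant. The cohomology of $K'$ with coefficients in $(\cH^1N)[-1]$ lies in degrees $1$ and $n-1$. Since $n-3\geq2$, the map $H^a(K';\cH^0N)\to H^a(K';N)$ is an isomorphism for $a=0$ and $a=n-2$. Multiplication by $\gamma'$ is an isomorphism $H^0(K';\cH^0N)\to H^{n-2}(K';\cH^0N)$, so the claim follows from \eqref{eq:ext}.

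(2) Write $\pH^{-s}\cP'=W_S$ and consider the truncation triangle $W_S[s]\to\cP'\to\cP''$. The complex $\psi\cP''$ lies in degrees $[1-s,0]$, and $\mu\cP''$ lies in degree $0$. As $s\geq2$, the complex $i^!\cP''[1]$ lies in degrees $[2-s,1]$. By \eqref{eq:ext},
\[
\Ext^a(\cD_{K'},\cP'')=0\quad\text{unless }a\in[2-s,1]\cup[n-s,n-1]\, .
\]
In particular this group vanishes for $a=d$. So every morphism $\cD_{K'}\to\cP'[d]$ lifts to $W_S[s+d]=W_S[n-1]$. Finally $\Ext^{n-1}(\cD_{K'},W_S)=H^{n-2}(K';W)$, and each of its elements is the composite of $\beta'$ with a map $\cO\to W_S$.
\end{proof}

\subsection{Two trace arguments}
We now apply Lemma \ref{lma:test} to sheaves $\cP=j_\ast L$. Recall that $\Ext^\ast(\cF,j_\ast L)=\Ext^\ast(j^\ast\cF,L)$, naturally in $\cF$.

\begin{prp}\label{prp:small}
If $n\geq5$ and $s\leq1$, then $j^\ast\cG=0$, and hence $s=0$.
\end{prp}
\begin{proof}
Let $B=j^\ast\cG$ have rank $b$, and suppose that $b>0$. Let $\varpi\co U\to M_K$ be the universal cover, and write $\varpi^\ast B=V_U$. The direct image $L=\varpi_\ast\Q_U$ is a local system, and
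\[
\Ext^a(B,L)=V^\ast\otimes H^a(U;\Q)\, .
\]
By Lemma \ref{lma:test}(1), the class $\varpi^\ast j^\ast\gamma\in\End(V)\otimes H^{n-2}(U;\Q)$ induces an isomorphism
\[
V^\ast\longrightarrow V^\ast\otimes H^{n-2}(U;\Q)\, .
\]
Since $0<\dim V<\infty$, the space $H^{n-2}(U;\Q)$ is spanned by one non-zero class $z$, and $\varpi^\ast j^\ast\gamma=\theta\otimes z$ with $\theta$ invertible.

The deck group acts on $z$ by a character $\omega\co\pi_1(M_K)\to\Q^\times$, and it fixes $\theta\otimes z$. Thus $\sigma\theta\sigma^{-1}=\omega(\sigma)^{-1}\theta$ for every $\sigma\in\pi_1(M_K)$. Taking determinants gives $\omega^b=1$, so $\omega$ is the monodromy of $\cL_c$ for some $c=\pm1$. Consequently $\theta^{-1}$ descends to a morphism $B\to B\otimes\cL_c$, and we obtain a class
\[
\tr(\theta^{-1}\circ j^\ast\gamma)\in H^{n-2}(M_K;\cL_c)\, .
\]
Its pullback to $U$ is $bz\neq0$. This contradicts Lemma \ref{lma:sign}. So $b=0$, and $s=0$ by Lemma \ref{lma:G}.
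\end{proof}

\begin{prp}\label{prp:large}
If $n\geq5$, then $s\geq2$ is impossible.
\end{prp}
\begin{proof}
Suppose that $s\geq2$, so that $2\leq d\leq n-3$. Let $\rho$ and $r$ be as in Lemma \ref{lma:E}, and let $\beta\co\cE\to\cO[d]$ be the composite of $\cE\to\cG$ with $\tilde\beta$.

We first show that $j^\ast\beta\neq0$. The image of $\beta'$ in $\Ext^{n-1}(\cJ_{K'},\cO)$ is non-zero, because $\Ext^{n-2}(\cO,\cO)=0$. By Poincar\'e--Verdier duality it pairs non-trivially with $\Ext^1(\cO,\cJ_{K'})$. By \eqref{eq:ext}, every element of the latter space is the composite of $\cO\to\cJ_{K'}$ with an element of $\Ext^1(\cJ_{K'},\cJ_{K'})$. Applying $\varTheta$, we find $\varepsilon\in\Ext^1(\cE,\cE)$ with $\beta\circ\varepsilon\neq0$. If $j^\ast\beta$ were zero, then $\beta$ would factor through $i_\ast i^!\cO[d]=\Q_K[d-2]$. Then $\beta\circ\varepsilon$ would come from
\[
\Hom(\cE,\Q_K[d-1])=H^{d-1}(K;\Q)^{r-1}\, .
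\]
This group is zero because $1\leq d-1\leq n-4$. Hence $j^\ast\beta\neq0$.

Restriction to $M_K$ gives classes $\alpha_0\in H^s(M_K;\rho)$ and $0\neq\beta_0\in H^d(M_K;\rho^\ast)$. Up to sign, their cup product in $H^{n-1}(M_K;\rho\otimes\rho^\ast)$ is the restriction of $\alpha\circ\beta$. This composite lies in
\[
\Ext^{n-1}(\cE,\cE)=\Ext^{n-1}(\cJ_{K'},\cJ_{K'})=0\, ,
\]
so $\alpha_0\cup\beta_0=0$.

Take $L=\rho\otimes\rho^\ast$ and consider $\id\otimes\beta_0\co\rho\to L[d]$. The adjoint morphism $\cE\to j_\ast L[d]$ has zero composite with $\alpha$, since $\alpha_0\cup\beta_0=0$. By \eqref{eq:EG} it factors through $\cG$, and by Lemma \ref{lma:test}(2) it factors through $\beta$. Now $\Hom(\cO,j_\ast L)=\End(\rho)=\Q\cdot\id$. So there is $c\in\Q$ with
\begin{equation}\label{eq:tensor}
\id_{12}\otimes(\beta_0)_3=c\,(\beta_0)_1\otimes\id_{23}\quad\text{in }H^d(M_K;\rho^\ast\otimes\rho\otimes\rho^\ast)\, ,
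\end{equation}
where the subscripts indicate the tensor factors. Contracting the first two factors in \eqref{eq:tensor} gives $r\beta_0=c\beta_0$. Contracting the last two gives $\beta_0=cr\beta_0$. Therefore $r^2=1$, which contradicts Lemma \ref{lma:E}.
\end{proof}

\subsection{Integer coefficients}\label{sub:integers}
\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Under the assumption \eqref{eq:window}, Propositions \ref{prp:even}, \ref{prp:small} and \ref{prp:large} show for every $n\geq4$ that $s=0$ and that $\psi\varPhi\cD_{K'}$ vanishes over $\Q$. Let $V=\psi\varPhi\cD_{K'}$, now over $\Z$. By Lemma \ref{lma:amplitude}, $\varPhi\cD_{K'}$ is perverse over $\Z$ and over every $\mathbb F_p$. So $V$ and all $V\otimes^L\mathbb F_p$ are concentrated in degree $0$, which means that $V$ is a torsion-free group. Since $V\otimes\Q=0$, we have $V=0$. Thus $\varPhi\cD_{K'}$ is a perverse sheaf supported on $K$ with microstalk $\Z$, and it is isomorphic to $\cD_K$.
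\end{proof}

\subsection{Local systems on the complement}\label{sub:complement}
Here we adapt the argument of \cite[Sections 2 and 3]{She}. Let $\Loc(M_K)$ be the dg derived category of unbounded complexes of sheaves of abelian groups on $M_K$ with locally constant cohomology. It is equivalent to the category of dg modules over $C_{-\ast}(\varOmega_xM_K)$, and the stalk at $x$ corresponds to the forgetful functor, see \cite{Hol,GPS}. Hence the functor $L\mapsto H^0(L_x)$ is corepresented by an object $P_x$ whose dg algebra of endomorphisms is quasi-isomorphic to $C_{-\ast}(\varOmega_xM_K)$.

Let $e\co\varLambda_K\to M_K$ send $(y,\eta)$ to the point at a small fixed distance from $y$ in the direction $-\eta$. It identifies $\varLambda_K$ with the boundary of a tubular neighborhood. The group $\pi_1(\varLambda_K)\cong\Z$ is generated by the meridian. Define $e'$ in the same way for $K'$.

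\begin{prp}\label{prp:complement}
Let $\varPhi$ be as in Theorem \ref{thm:rigidity}, with shift zero. Then there is a t-exact quasi-equivalence $\phi\co\Loc(M_{K'})\to\Loc(M_K)$ with $\varPhi j_!\cong j_!\phi$, and for local systems $L$ there is a natural isomorphism
\begin{equation}\label{eq:boundary}
g^\ast e^\ast\phi L\cong e'^\ast L\, .
\end{equation}
If the meridians are oriented compatibly with $g$, then $\varPhi(j_!\cL_c)\cong j_!\cL_c$ for every $k$ and every unit $c\in k$.
\end{prp}
\begin{proof}
By Theorem \ref{thm:rigidity}, $\varPhi(W_{K'})\cong W_K$ for every abelian group $W$. So $\varPhi$ identifies the subcategories of $\cC_{K'}$ and $\cC_K$ consisting of the objects supported on the knots. It therefore identifies their left orthogonals, which consist of the objects with $i^\ast\cF=0$.

For a local system $L$, the complex $\varPhi j_!L$ thus has $i^\ast\varPhi j_!L=0$, and its microstalk lies in degree $0$. By \eqref{eq:triangles} it is $j_!\phi L$ for a local system $\phi L$. Since $\varPhi$ has finite cohomological amplitude, truncation gives $\cH^a(\varPhi j_!L)\cong j_!\phi(\cH^aL)$ for all $L\in\Loc(M_{K'})$. The same holds for $\varPhi^{-1}$. As $j_!$ is fully faithful, we obtain the quasi-equivalence $\phi$.

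The complex $\mu hom(\Z_K,\cF)$ is the microlocalization of $\cF$ along $K$ \cite[Proposition 4.4.3]{KS}. Its stalk at $(y,\eta)\in\varLambda_K$ is the fiber of the restriction from $\cF_y$ to the sections over the local half space $\{\eta<0\}$. This gives a natural isomorphism
\[
\mu hom(\Z_K,j_!L)|_{\varLambda_K}\cong e^\ast L[-1]\, .
\]
Now (Q3) and $\varPhi(\Z_{K'})\cong\Z_K$ give \eqref{eq:boundary}.

By naturality, \eqref{eq:boundary} is $k$-linear when $L$ is a local system of $k$-modules. So $\phi\cL_c$ is free of rank one and the meridian acts on it by $c$. Hence $\phi\cL_c\cong\cL_c$.
\end{proof}

\begin{thm}[Theorem \ref{thm:A}]\label{thm:invariance}
If $\varLambda_K$ and $\varLambda_{K'}$ are Legendrian isotopic, then for suitably oriented meridians there is a quasi-isomorphism $CW^\ast_{\varLambda_{K'}}(F,F)\simeq CW^\ast_{\varLambda_K}(F,F)$ of $A_\infty$-algebras which preserves the class of the meridian. Moreover $H_\ast(\widetilde M_{K'})\cong H_\ast(\widetilde M_K)$ as $\Z[t^{\pm1}]$-modules.
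\end{thm}
\begin{proof}
The pairs $(S,K)$ and $(S,-K)$ are diffeomorphic. By Lemma \ref{lma:geodesic} and Theorem \ref{thm:rigidity}, we may therefore assume that the GKS equivalence has shift zero. Orient the meridians compatibly with $g$. Pick $p\in\varLambda_{K'}$, and put $x'=e'(p)$ and $x=e(g(p))$.

By Proposition \ref{prp:complement} there is an isomorphism $H^0((\phi L)_x)\cong H^0(L_{x'})$, natural in $L\in\Loc(M_{K'})$, which intertwines the meridian monodromies. The Yoneda lemma gives $\phi P_{x'}\cong P_x$. Taking endomorphisms, we get
\[
C_{-\ast}(\varOmega_{x'}M_{K'})\simeq C_{-\ast}(\varOmega_xM_K)
\]
as dg algebras. In degree $0$ this is the induced identification of the endomorphisms of the two stalk functors, so it takes meridian to meridian. The first claim now follows from \eqref{eq:asplund}.

For the second claim take $k=\Z[t^{\pm1}]$. Poincar\'e duality gives $H_a(\widetilde M_K)\cong H^{n-a}(S;j_!\cL_t)$, and likewise for $K'$. These modules agree by \eqref{eq:sections} and Proposition \ref{prp:complement}.
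\end{proof}

\section{Applications}\label{sec:applications}
We first combine Theorem \ref{thm:A} with the unknotting theorems. We then turn to odd dimensions and study the Blanchfield pairing.

\subsection{Detecting the unknot}
\begin{thm}[Theorem \ref{thm:B}]\label{thm:unknot}
Suppose that $\varLambda_K$ is Legendrian isotopic to $\varLambda_{\mathrm{unknot}}$. Then $K$ is smoothly unknotted if $n\geq5$, and topologically unknotted if $n=4$. Conversely, the conormal of a smoothly unknotted knot is Legendrian isotopic to $\varLambda_{\mathrm{unknot}}$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:invariance} the ring $\Z[\pi_1(M_K)]$ is commutative, so $\pi_1(M_K)=H_1(M_K)=\Z$. Thus $\widetilde M_K$ is the universal cover. By the same theorem it is acyclic, so $M_K$ is homotopy equivalent to $S^1$. A knot with this property is smoothly unknotted by \cite{Lev65} if $n\geq6$ and by \cite{Lev70} if $n=5$. It is topologically unknotted by \cite[Section 11.7]{FQ} if $n=4$. The converse holds because smooth isotopies lift to conormals.
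\end{proof}

\begin{cor}
For every $n\geq5$ there are infinitely many knots in $S^n$ with group $\Z$ whose conormals are pairwise not Legendrian isotopic.
\end{cor}
\begin{proof}
There is a knot with group $\Z$ such that $A=H_a(\widetilde M_K)\neq0$ for some $a>0$ \cite[Section 7.G]{Rol}. The connected sum of $\ell$ copies has group $\Z$ and module $A^{\oplus\ell}$. These modules are pairwise non-isomorphic because $A$ is Noetherian.
\end{proof}

\subsection{The Blanchfield pairing}
Let $n=2m+1$ and let $K$ be oriented. Let $R=\Z[t^{\pm1}]$ with the involution $\bar t=t^{-1}$, and let $Q$ be its field of fractions. A bar over a module or a sheaf means that scalars act through the involution. The complex $C_K=R\Gamma(S;j_!\cL_t)$ has $R$-torsion cohomology. The cup product and the orientation of $S$ give a pairing
\begin{equation}\label{eq:cup}
\langle\, ,\rangle\co C_K\otimes_R\overline{C_K}\longrightarrow R[-n]\, .
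\end{equation}
Put $A_K=H^{m+1}(C_K)\cong H_m(\widetilde M_K)$. Up to a universal sign, the Blanchfield pairing is the linking form of \eqref{eq:cup}. That is,
\[
\Bl_K\co A_K\times A_K\longrightarrow Q/R\, ,\qquad\Bl_K(v,w)=f^{-1}\langle z,w\rangle\, ,
\]
where $v,w$ are represented by cocycles, $0\neq f\in R$, and $z$ is a cochain with coboundary $fv$.

Let $T=\Z[\lambda_1^{\pm1},\lambda_2^{\pm1}]$, with the involution exchanging the two variables. The substitution $t=\lambda_2/\lambda_1$ makes $T=R[\lambda_1^{\pm1}]$ a free $R$-module and respects the involutions. Let $\Bl_K\otimes T$ be the sesquilinear extension of $\Bl_K$ to $A_K\otimes_RT$. It takes values in $(Q/R)\otimes_RT$.

A GKS equivalence need not commute with tensor products, and this is why we pass to two variables. For a bounded complex $\cF$ of sheaves of $T$-modules on a manifold, let $\cF^\vee=R\mathcal{H}om_T(\cF,T)$ and
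\[
\cB(\cF)=\cF^\vee\otimes_T\overline\cF\, .
\]
Then $\overline{\cB(\cF)}=\overline\cF{}^\vee\otimes_T\cF$, and the two evaluation maps give a morphism $\cB(\cF)\otimes_T\overline{\cB(\cF)}\to T$. On $S$ we obtain a complex $C(\cF)=R\Gamma(S;\cB(\cF))$ with a pairing
\begin{equation}\label{eq:pairing}
C(\cF)\otimes_T\overline{C(\cF)}\longrightarrow R\Gamma(S;T)\longrightarrow T[-n]\, .
\end{equation}
In Lemma \ref{lma:pairing} we prove that GKS equivalences preserve this complex and its pairing.

\begin{prp}\label{prp:blanchfield}
If $n$ is odd and $\varLambda_K$ is Legendrian isotopic to $\varLambda_{K'}$, then for suitable orientations of the knots $\Bl_{K'}\otimes T$ and $\Bl_K\otimes T$ are isometric.
\end{prp}
\begin{proof}
Since $-K$ is isotopic to $K$, we may assume that the shift is zero. Orient the meridians compatibly with $g$. Together with the orientation of $S$, this orients the knots. Proposition \ref{prp:complement} gives $\varPhi(j_!\cL_{\lambda_1})\cong j_!\cL_{\lambda_1}$. For either knot,
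\[
\cB(j_!\cL_{\lambda_1})=j_\ast\cL_{1/\lambda_1}\otimes_Tj_!\cL_{\lambda_2}=j_!\cL_{\lambda_2/\lambda_1}\, ,
\]
and \eqref{eq:pairing} is obtained from \eqref{eq:cup} by the flat extension $R\to T$. By Lemma \ref{lma:pairing} the two extended pairings are isomorphic. Hence so are their linking forms.
\end{proof}

\subsection{Cobordism classes and simple knots}
We use two classical results about oriented knots in $S^{2m+1}$ with $m\geq2$.
\begin{enumerate}[(K1)]
\item Knots whose Blanchfield pairings are isometric over $\Q[t^{\pm1}]$ are cobordant, that is, they cobound an $h$-cobordism embedded in $S\times[0,1]$ \cite{Lev69a,Lev69b,Kea75b}.
\item Simple knots with isometric Blanchfield pairings are isotopic \cite{Lev70,Tro,Kea75a}.
\end{enumerate}
Recall also that $\Delta_K(1)=\pm1$. For a simple knot, $A_K$ is $\Z$-torsion-free and has a square presentation matrix with determinant $\Delta_K$, see \cite{Kea75a}.

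\begin{thm}[Theorem \ref{thm:C}]\label{thm:odd}
Let $n\geq5$ be odd and let $\varLambda_K$ be Legendrian isotopic to $\varLambda_{K'}$. Then $K$ and $K'$ are cobordant for suitable orientations. If $K$ is simple, and $\Delta_K$ is square-free or $\Delta_K(-1)=\pm1$, then they are isotopic.
\end{thm}
\begin{proof}
Let $\tau\co A_{K'}\otimes_RT\to A_K\otimes_RT$ be the isometry from Proposition \ref{prp:blanchfield}. By Theorem \ref{thm:invariance} both knots have the same polynomial $\Delta$. Consider the homomorphism of $R$-algebras
\[
T\longrightarrow R[(1+t)^{-1}]\, ,\qquad\lambda_1\longmapsto\frac1{1+t}\, ,\qquad\lambda_2\longmapsto\frac t{1+t}\, .
\]
It respects the involutions. So $\Bl_{K'}$ and $\Bl_K$ become isometric after inverting $1+t$. The integer $\Delta(-1)$ is odd, hence non-zero. After tensoring with $\Q$, the element $1+t$ therefore acts invertibly on both modules and on $\Delta^{-1}R/R$, where the pairings take their values. Thus the rational pairings are isometric, and the knots are cobordant by (K1).

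Now let $K$ be simple. By Theorem \ref{thm:invariance} the group of $K'$ is $\Z$ and $H_a(\widetilde M_{K'})=0$ for $0<a<m$. So $K'$ is simple, and by (K2) it suffices to find an isometry over $R$. If $\Delta(-1)=\pm1$, then $1+t$ is invertible modulo $\Delta$, and the preceding argument works without tensoring with $\Q$.

Suppose that $\Delta$ is square-free. Write $\tau=\sum_a\tau_a\lambda_1^a$, a finite sum with $R$-linear maps $\tau_a\co A_{K'}\to A_K$. Setting $\lambda_1=1$ in $T=R[\lambda_1^{\pm1}]$ shows that $\sigma=\sum_a\tau_a$ is an isomorphism. Rationally, each of the two modules is a direct sum, over the irreducible factors $f$ of $\Delta$, of one-dimensional spaces over the fields $\Q[t^{\pm1}]/(f)$. On each summand $\tau$ is a unit in a Laurent polynomial ring over a field, so exactly one $\tau_a$ is non-zero there. Since $A_{K'}$ is $\Z$-torsion-free, the maps $\sigma^{-1}\tau_a$ are orthogonal idempotents with sum $\id$. They give a splitting
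\[
A_{K'}=\bigoplus_aA_a\, ,\qquad\tau v=\lambda_1^a\,\sigma v\quad\text{for }v\in A_a\, .
\]
For $v\in A_a$ and $w\in A_b$, using $\bar\lambda_1=t\lambda_1$, we get
\[
\Bl_{K'}(v,w)=\lambda_1^{a+b}\,t^b\,\Bl_K(\sigma v,\sigma w)\, .
\]
Comparing powers of $\lambda_1$, we see that both pairings vanish when $a+b\neq0$. When $a+b=0$ we have $\Bl_{K'}(v,w)=t^{-a}\Bl_K(\sigma v,\sigma w)$. Hence the isomorphism which equals $t^{-\max(a,0)}\sigma$ on $A_a$ is an isometry.
\end{proof}

\begin{ex}
The knot in $S^5$ used in \cite[Theorem 1.2]{Asp} bounds a plumbing of two $2$-spheres. Any knot of this kind is simple, and $\Delta_K$ is symmetric of degree at most $2$. A repeated root would have to be $\pm1$, which is impossible because $\Delta_K(\pm1)$ is odd. So each of these knots is distinguished by its conormal from every other knot in $S^5$.
\end{ex}

\appendix
\section{Invariance of the evaluation pairing}\label{sec:appendix}
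We prove the invariance of \eqref{eq:pairing} by constructing the pairing along the whole isotopy at once.

\begin{lma}\label{lma:pairing}
Let $\varPhi$ be a GKS equivalence and $\cF\in D^b(S;T)$. Then there is an isomorphism $C(\cF)\cong C(\varPhi\cF)$ in the derived category of $T$-modules which preserves the pairings \eqref{eq:pairing}.
\end{lma}
\begin{proof}
Let $\widehat\cF$ be as in (Q2). Its microsupport lies in the closed conic set
\[
Z=\{(y,u;\eta,\upsilon)\in T^\ast(S\times I)\mid\upsilon=-h_u(y,\eta)\}\, .
\]
The microsupport of $\widehat\cF^\vee$ lies in the fiberwise negative $-Z$ \cite[Proposition 5.4.14]{KS}. Each slice $S\times\{u\}$ is non-characteristic for $\pm Z$. By \cite[Propositions 3.1.13 and 5.4.13]{KS}, the natural map $\widehat\cF^\vee|_u\to(\widehat\cF|_u)^\vee$ is therefore an isomorphism. It follows that $\cB(\widehat\cF)$ restricts to $\cB(\widehat\cF|_u)$ on each slice, compatibly with evaluation.

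By \cite[Corollary 6.4.5 and Remark 6.2.8]{KS}, every covector $(\eta,\upsilon)$ in the microsupport of $\cB(\widehat\cF)$ at a point $z\in S\times I$ is, in local coordinates, a limit of differences $(\eta'_\nu-\eta_\nu,\upsilon'_\nu-\upsilon_\nu)$, where
\[
(z_\nu;\eta_\nu,\upsilon_\nu),\ (z'_\nu;\eta'_\nu,\upsilon'_\nu)\in Z\, ,\qquad z_\nu,z'_\nu\to z\, ,\qquad|z_\nu-z'_\nu|\,|\eta_\nu|\to0\, .
\]
The function $h$ is smooth away from $\eta=0$ and homogeneous of degree $1$. Hence near $z$ there is a constant $c$ with
\[
|\upsilon'_\nu-\upsilon_\nu|\leq c\,\bigl(|\eta'_\nu-\eta_\nu|+|z_\nu-z'_\nu|\,|\eta_\nu|\bigr)\, .
\]
So $\eta=0$ implies $\upsilon=0$. By \cite[Proposition 5.4.4]{KS}, the direct image $\widehat C$ of $\cB(\widehat\cF)$ under the proper projection $S\times I\to I$ has microsupport in the zero section. It is thus a constant complex on $I$.

Evaluation followed by integration over $S$ gives a morphism $\widehat C\otimes_T\overline{\widehat C}\to T_I[-n]$ of constant complexes. Its stalks at $u=0$ and $u=1$ are the pairings on $C(\cF)$ and $C(\varPhi\cF)$. Both are isomorphic to the pairing on $R\Gamma(I;\widehat C)$.
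\end{proof}

\end{document}
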